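\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{algorithm,algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\score}{\mathrm{score}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Submodular Maximization with Path\\ and Nested Matroid Constraints in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study submodular maximization with few adaptive rounds of evaluation queries, subject to routing and hierarchical constraints. The standard tool for such constraints is the recursive Greedy algorithm, which is sequential at every level of its recursion.

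We give the first polynomial time algorithm with polylogarithmic adaptivity and a polylogarithmic approximation for maximizing a submodular function over the paths of a directed acyclic graph. For submodular orienteering in directed graphs, it achieves an $\Omega(1/\log^3 n)$ approximation in $O(\log^2 n)$ rounds, for both monotone and non-monotone objectives.

We also determine the optimal approximation for monotone maximization with matroid constraints nested to depth $d$, and we attain it with low adaptivity. The optimal factor is $\rho_d$, where $\rho_0=1$ and $\rho_{j+1}=1-e^{-\rho_j}$. Our algorithm achieves $(1-\eps)\rho_d$ in $O(d\log N/\eps^2)$ rounds on instances of size $N$. As a consequence, the logarithmic guarantees of recursive Greedy for paths and arborescences can be obtained in quasi-polynomial time with polylogarithmic adaptivity.
\end{abstract}

\section{Introduction}

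A function $f:2^V\to\R_+$ is submodular if the marginal value of an element can only decrease as the set to which it is added grows. Maximizing such a function under constraints is a basic model for coverage, sensing and data summarization. Algorithms access $f$ through an evaluation oracle. Their \emph{adaptivity} is the number of batches in which the queries are made, where a batch may depend only on the answers to earlier batches.

Balkanski and Singer~\cite{BS18} showed that logarithmic adaptivity is enough for a constant approximation under a cardinality constraint. This raised the question of which constraints allow such a speedup. Chekuri and Quanrud~\cite{CQ18a} handled packing constraints with a monotone objective. Ene, Nguyen and Vladu~\cite{ENV18} handled matroid and packing constraints, with monotone and non-monotone objectives; for a matroid they obtain $1-1/e-\eps$ in $O(\log^2 n/\eps^3)$ rounds. The works~\cite{BRS18,CQ18b} also treat matroids and their intersections. All of these constraints can be handled by the Greedy or continuous Greedy algorithm, and the parallel algorithms work by taking many Greedy steps at once.

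Routing constraints are different. In \emph{submodular orienteering} we look for an $s$--$t$ walk of bounded length whose vertex set has maximum value. One Greedy step can now rule out every good continuation. Chekuri and P\'al~\cite{CP05} obtained a logarithmic approximation in quasi-polynomial time using \emph{recursive Greedy}: guess the midpoint of the walk, solve the first half, and then solve the second half relative to the first. Related recursions are used for tree constraints~\cite{CZ05,GN18}. Polynomial time algorithms for directed graphs are very recent. The factor $n^{\eps}$ of Rohwedder and Zenklusen~\cite{RZ26} was improved to $2^{O(\sqrt{\log n\log\log n})}$ by Rohwedder~\cite{Roh26} and then to a logarithmic factor in~\cite{GSO26}.

In recursive Greedy the second call waits for the first, so its adaptivity is linear in the size of the solution. To our knowledge, no algorithm with polylogarithmic adaptivity and a polylogarithmic approximation was known for these problems, even with quasi-polynomially many queries.

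\subsection{Our techniques and contributions}

We show that path constraints and hierarchical constraints admit an exponential reduction in adaptivity as well. Our algorithms do not build a solution incrementally. They maintain a polytope that contains an encoding of the optimal solution, and in each round they sample feasible solutions from its point of maximum entropy. If these samples have low value, the queries yield a linear inequality that holds at the optimum and is violated at the current point. Each such inequality noticeably lowers the maximum entropy, so there are few rounds. The main work is in constructing the inequalities.

For \emph{paths}, suppose that a sampled path has low value. Then most of its vertices add little to the prefix that precedes them, and we would like to conclude that the optimal path avoids such vertices. This does not follow, because each vertex is made redundant by its own prefix, and the union of these prefixes may be very valuable. Recursive Greedy avoids the problem by conditioning on logarithmically many vertices of the optimum, which is why it takes quasi-polynomial time. We instead generate prefixes by a backward random walk that makes occasional jumps at every length scale. An entropy argument shows that walks started at nearby positions have almost the same distribution in the distant past. They can therefore be coupled so that their union is a small tree. The failure of this coupling is bounded by a linear function of the \emph{pairwise} marginals, so a relaxation of polynomial size suffices.

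For \emph{nested matroids}, one could run a parallel algorithm at each level of the hierarchy, but the numbers of rounds would multiply. We optimize all levels together. Every node is charged for the value of a thinned sample from its subtree. The charges along any solution add up to at least its value, and suitable thinning rates make the average total charge at most $1/\rho_d$ times the value of our sample.

Several ingredients come from earlier work. Maximizing entropy subject to all previous inequalities is the idea behind totally corrective boosting~\cite{WLR06}. Comparing random walks from nearby starting points through entropy increments is a standard method in probability; see~\cite{BDKY15}. Our thinning rates adapt the non-oblivious potential of Filmus and Ward~\cite{FW14}, top-down sampling in a tree is due to Garg, Konjevod and Ravi~\cite{GKR00}, and paying once per level follows the analysis of~\cite{CP05}.

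\subsection{Our results}

A \emph{path constraint} consists of $N$ items, each labeled by an element of $V$, and a preorder on the items. A set is feasible if it is the set of labels of a chain. Taking the preorder to be reachability gives the paths of a directed acyclic graph, and hence the solutions of any dynamic program that scans its input with polynomially many states. Our contributions for this constraint are as follows. Throughout, the algorithms are randomized and succeed with high probability.

\begin{theorem}\label{thm:path}
Consider a path constraint with $N$ items whose feasible sets have size at most $k$, where $2\le k\le N$. There is an algorithm for maximizing a non-negative submodular function, monotone or not, such that:
\begin{itemize}
\item It runs in polynomial time and evaluates $f$ only on feasible sets;
\item Its approximation guarantee is $\Omega(1/(\log^2 k\,\log N))$;
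\item It uses $O(\log k\,\log N)$ adaptive rounds.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:orient}
Submodular orienteering in $n$-vertex directed graphs with arbitrary non-negative lengths has a polynomial time $\Omega(1/\log^3 n)$ approximation that respects the budget and uses $O(\log^2 n)$ adaptive rounds. If $f$ is not monotone, a solution is a walk together with a subset of its vertices to be collected.
\end{corollary}

A \emph{nested matroid constraint} is a rooted tree with labeled leaves, and a matroid on the children of each internal node. A solution selects an independent set of children of the root, and continues recursively in each selected child. Let
\[
\rho_0=1,\qquad \rho_{j+1}=1-e^{-\rho_j}.
\]
Since $1/\rho_{j+1}=1/\rho_j+1/2+O(\rho_j)$, we have $\rho_d=(2-o(1))/d$.

\begin{theorem}\label{thm:nested}
For every $\eps>0$, there is an algorithm for maximizing a monotone submodular function subject to a nested matroid constraint with $N$ nodes and depth $d$ such that:
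\begin{itemize}
\item Its expected running time is $\mathrm{poly}(N/\eps)$, with an exponent independent of $d$;
\item Its approximation guarantee is $(1-\eps)\rho_d$;
\item It uses $O(d\log N/\eps^2)$ adaptive rounds.
\end{itemize}
For all fixed $d$ and $\eps$, no algorithm with polynomially many queries achieves $\rho_d+\eps$, regardless of its adaptivity.
\end{theorem}

The case $d=1$ is the matroid problem of~\cite{ENV18}. Trees of logarithmic depth contain the search space of recursive Greedy, which gives the following.

\begin{corollary}\label{cor:quasi}
For a monotone objective and a path constraint, there is an $\Omega(1/\log k)$ approximation with running time $N^{O(\log k)}$ and $O(\log^2k\,\log N)$ rounds. The same holds for rooted arborescences of cost at most $B$ in a directed graph with integer costs, where $N=nB$ and $k$ is the number of vertices of an optimal arborescence.
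\end{corollary}

Two limitations should be noted. First, for paths we match the logarithmic sequential guarantee of~\cite{GSO26} only in quasi-polynomial time. Theorem~\ref{thm:path} loses two further logarithmic factors, and we do not know whether this is necessary. Second, our bounds count rounds of queries to $f$. Between rounds we solve a convex program, so, as with the matroid algorithm of~\cite{ENV18}, we do not claim an $\mathbf{NC}$ implementation.

\section{Preliminaries}

We write $f(S\mid Z)=f(S\cup Z)-f(Z)$, and $\OPT$ for the optimal value. When $f$ is applied to items or leaves, it is applied to their set of labels. For monotone $f$ we assume $f(\emptyset)=0$, which is without loss of generality. After discarding elements that lie in no feasible set, one round of queries to $\emptyset$ and the singletons determines $\OPT$ within a factor $N$. We can therefore try in parallel a geometric sequence of estimates $M$ of $\OPT$. Every run has a fixed number of rounds and produces only feasible sets, so we analyze only the run with the correct estimate.

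\medskip
{\bf Entropy and divergence.}
For $z\in\R^m_+$ with $\|z\|_1\le1$, let $H(z)=\sum_i z_i\ln(1/z_i)$. This function is concave and takes values in $[0,1+\ln m]$. We write $\KL(\mu\|\nu)$ for the Kullback--Leibler divergence. We use its chain rule and Pinsker's inequality, which bounds the total variation distance by $\sqrt{\KL(\mu\|\nu)/2}$. We also use the following identity for a random distribution $\pi$:
\begin{equation}\label{eq:mix}
H(\E\pi)-\E H(\pi)=\E\KL(\pi\,\|\E\pi).
\end{equation}

\medskip
{\bf The outer loop.}
All of our algorithms are instances of Algorithm~\ref{alg:outer}. It takes a polytope $\K\subseteq\{z\in\R_+^m:\|z\|_1\le1\}$, parameters $a,\eps\in(0,1]$, and a procedure \textsc{Evaluate} that makes one round of queries. Line~\ref{line:max} makes no queries to $f$. It takes polynomial time by the ellipsoid method~\cite{GLS88}, because our polytopes are projections of rational polytopes with polynomial time separation.

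\begin{algorithm}[ht]
\caption{The outer loop.}\label{alg:outer}
\begin{algorithmic}[1]
\For{$r\gets1$ to $R=\lfloor 8(1+\ln m)/(\eps^2a)\rfloor+1$, stopping early if $\K=\emptyset$}
\State Find $z\in\K$ with $H(z)\ge\max_{y\in\K}H(y)-\eps^2a/8$ \label{line:max}
\State $g\gets\textsc{Evaluate}(z)$, a vector in $[0,1]^m$
\State $\K\gets\K\cap\{y:\langle g,y\rangle\ge a\}$
\EndFor
\State \Return the best feasible solution evaluated so far
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:outer}
Suppose that a point $y^*$ of the initial polytope satisfies $\langle g,y^*\rangle\ge a$ in every iteration. Then $\langle g,z\rangle>(1-\eps)a$ in some iteration.
\end{lemma}
\begin{proof}
The polytope always contains $y^*$. Consider an iteration with $\langle g,z\rangle\le(1-\eps)a$. Let $H^*$ be the maximum entropy at its start, and let $y$ be any point that remains at its end. Using $(1+\delta)\ln(1+\delta)+(1-\delta)\ln(1-\delta)\ge\delta^2$, and then Cauchy--Schwarz with $g_i^2\le g_i$, we get
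\[
H\Big(\frac{y+z}2\Big)-\frac{H(y)+H(z)}2
\ge\sum_i\frac{(y_i-z_i)^2}{4(y_i+z_i)}
\ge\frac{\langle g,y-z\rangle^2}{4\langle g,y+z\rangle}
\ge\frac{\eps^2\langle g,y\rangle}{8}\ge\frac{\eps^2a}8.
\]
The midpoint has entropy at most $H^*$, so $H(y)\le 2H^*-H(z)-\eps^2a/4\le H^*-\eps^2a/8$. The maximum entropy cannot drop by this amount $R$ times.
\end{proof}

\section{Monotone maximization with a path constraint}\label{sec:path}

Let $U$ be the set of items and $\preceq$ the preorder. Let $M\le\OPT\le2M$, let $T=2^d$ be the smallest power of two that is at least $2k$, and set
\[
L=\lceil32d\ln(NT)\rceil,\qquad \theta=\frac{M}{16d(L+1)T}.
\]

\medskip
{\bf High level overview of the approach.}
We view the optimum as a sequence that gains value at a steady rate over $T$ time steps. From a fractional solution we define a random prefix for each possible item at each time. Each round assigns two kinds of penalties. An item is penalized if its random prefix ends with a valuable stretch. A pair of items is penalized if their prefixes have different distributions in the distant past. We show that the optimum always receives a large penalty (Lemma~\ref{lem:dual}). The fractional solution receives a small one, unless the chains sampled from it are valuable (Lemmas~\ref{lem:heavy} and~\ref{lem:info}).

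\begin{lemma}\label{lem:uniform}
There are items $a_0\preceq a_1\preceq\dots\preceq a_T$ such that $f(\{a_t:t\in G\})\ge|G|M/(2T)$ for every $G\subseteq\{0,\dots,T-1\}$.
\end{lemma}
\begin{proof}
Take an optimal chain $c_1\preceq c_2\preceq\cdots$ with distinct labels, and let $m_i=f(c_i\mid c_1,\dots,c_{i-1})$. Repeat $c_i$ exactly $\lfloor2Tm_i/M\rfloor$ times. This produces at least $2T-k\ge T$ terms. Keep the first $T$ and let $a_T=a_{T-1}$. By submodularity, any subset of the chain has value at least the sum of its numbers $m_i$.
\end{proof}

\medskip
{\bf The relaxation.}
For $0\le t<T$ and $0\le j\le d$, let $t[j]$ be the smallest multiple of $2^j$ that is strictly greater than $t$. A fractional solution $x$ consists of distributions $x_0,\dots,x_T$ on $U$ and, for each pair $(t,j)$, a distribution $x_{t,j}$ on $\{(u,v):u\preceq v\}$ with marginals $x_t$ and $x_{t[j]}$. The sequence in Lemma~\ref{lem:uniform} gives an integral solution $x^*$. The polytope $\K$ consists of the vectors $z=(x_{t,j})_{t,j}/(T(d+1))$. We write
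\[
\score(x)=(d+1)\langle g,z\rangle=\frac1T\sum_{t=0}^{T-1}\sum_{j=0}^d\ \E_{(u,v)\sim x_{t,j}}g_{t,j}(u,v).
\]

\medskip
{\bf The backward walk.}
A fractional solution defines a Markov chain on the states $(\tau,v)\in\{0,\dots,T\}\times U$, which stops at time $0$. From a state $(\tau,v)$ with $\tau>0$ it moves as follows.
\begin{enumerate}
\item Choose a level $j$. Each $j\in\{1,\dots,d\}$ for which $2^j$ divides $\tau$ has probability $1/(2d)$, and $j=0$ has the remaining probability.
\item Choose $t$ uniformly from $\{\tau-2^j,\dots,\tau-1\}$, so that $t[j]=\tau$.
\item Choose $u$ from $x_{t,j}$ conditioned on the second coordinate being $v$, and move to $(t,u)$. If $x_\tau(v)=0$, take $u=v$.
\end{enumerate}
We record the walk from $(t,u)$ as a string $\omega=\omega_0\cdots\omega_t$, with the visited item at each visited time and a blank at all other times. Its items form a chain. Let $\mu_{t,u}$ be the distribution of this string. The \emph{full walk} $Q$ starts at $(T,v)$ with $v\sim x_T$.

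The \emph{weight} of position $r$ of a string is $w_r(\omega)=f(\omega_{\le r})-f(\omega_{<r})$. A string is \emph{heavy} if some suffix has total weight greater than $\theta$ times its length, where blanks count towards the length. Define
\[
b(t,u)=\Pr_{\omega\sim\mu_{t,u}}[\omega\text{ is heavy}].
\]
For $s\le t<\tau$, let $D_s(t,u;\tau,v)$ be the divergence of the law of $\omega_{\le s}$ under $\mu_{t,u}$ from its law under $\mu_{\tau,v}$. It is zero for $s<0$, and it is non-decreasing in $s$. For $s\ge0$, let $Z_s$ be the first state of the walk whose time is at most $s$. The prefix $\omega_{\le s}$ determines $Z_s$, and given $Z_s$ its law does not depend on the starting state. Thus $D_s$ equals the divergence between the two laws of $Z_s$, which dynamic programming computes without queries. We will use the cutoffs
\[
s(t,j)=t[j]-(L+1)2^j\le t-L2^j .
\]

We run Algorithm~\ref{alg:outer} with $a=1/(2(d+1))$, $\eps=1/2$, and the procedure in Algorithm~\ref{alg:path}. All strings are sampled before any query is made, and the queries are their prefixes. By Hoeffding's inequality, $O(\log N)$ samples per state make all the estimates accurate with high probability. We assume this from now on.

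\begin{algorithm}[ht]
\caption{\textsc{Evaluate} for a path constraint, at the fractional solution $x$.}\label{alg:path}
\begin{algorithmic}[1]
\State For all $t<T$ and $u$, sample from $\mu_{t,u}$ to get $\hat b(t,u)\in[0,1]$ with $b(t,u)\le\hat b(t,u)\le b(t,u)+\frac1{32}$
\State Evaluate $f$ on $O(dL\log N)$ independent full walks
\State $g_{t,0}(u,v)\gets\hat b(t,u)$
\State For $j\ge1$, $g_{t,j}(u,v)\gets\min\{1,D_{s(t,j)}(t,u;t[j],v)\}$, rounded up within $[0,1]$ by at most $\frac1{32d}$
\State \Return $g$
\end{algorithmic}
\end{algorithm}

\medskip
{\bf Analysis of the approximation guarantee.}
We first bound the score of the current fractional solution.

\begin{lemma}\label{lem:visit}
The full walk visits each time with probability at least $1/2$. Conditioned on its sequence of times and levels, the item at a visited time $t$ has law $x_t$, and the two items of a level-$j$ step from $t[j]$ to $t$ have law $x_{t,j}$.
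\end{lemma}
\begin{proof}
The walk can skip $t$ only by a level-$j$ step from $t[j]$ for some $j\ge1$. Each of these $d$ events has probability at most $1/(2d)$. The times and levels are chosen without looking at the items, so the second statement follows by induction from the marginal constraints.
\end{proof}

\begin{lemma}\label{lem:heavy}
We have $\displaystyle\frac1T\sum_{t<T}\E_{u\sim x_t}b(t,u)\le\frac{2\E f(Q)}{\theta T}$.
\end{lemma}
\begin{proof}
Fix $Q$ and take the largest $t$ for which $Q_{\le t}$ is heavy. Select a suffix $(s,t]$ that witnesses this, and repeat among the times up to $s$. The selected intervals are disjoint and they cover every $t$ for which $Q_{\le t}$ is heavy. Each has weight greater than $\theta$ times its length, so there are at most $f(Q)/\theta$ such times. On the other hand, by Lemma~\ref{lem:visit} and the Markov property, the probability that $t$ is visited and $Q_{\le t}$ is heavy is at least $\frac12\E_{u\sim x_t}b(t,u)$.
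\end{proof}

\begin{lemma}\label{lem:info}
Let $\bar D_s(t,j)=\E_{(u,v)\sim x_{t,j}}D_s(t,u;t[j],v)$. Then
$\displaystyle\frac1T\sum_{t<T}\sum_{j=1}^d\bar D_{s(t,j)}(t,j)\le\frac18$.
\end{lemma}
\begin{proof}
Fix $s\in\{0,\dots,T-1\}$, and let $\pi_X$ be the law of $Z_s$ for the walk started at state $X$. If $X$ has time greater than $s$ and $X'$ is the next state, then $\pi_X=\E\pi_{X'}$. By~\eqref{eq:mix},
\[
H(\pi_X)-\E H(\pi_{X'})=\E\KL(\pi_{X'}\|\pi_X).
\]
Sum this over the steps of the full walk until its time is at most $s$, and take expectations. The left side telescopes to at most $\ln(NT)$, since $Z_s$ takes at most $NT$ values. For $t\ge s$ and $j\ge1$, the walk makes a level-$j$ step from $t[j]$ to $t$ with probability at least $\frac12\cdot\frac1{2d}\cdot2^{-j}$. Given that it does, the expected divergence of the step is $\bar D_s(t,j)$, by Lemma~\ref{lem:visit}. Hence
\begin{equation}\label{eq:info}
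\sum_{t=s}^{T-1}\sum_{j=1}^d2^{-j}\bar D_s(t,j)\le4d\ln(NT).
\end{equation}
Since $\bar D_s$ is non-decreasing in $s$ and $t-s(t,j)\ge L2^j$, we have
\[
\bar D_{s(t,j)}(t,j)\le\frac1{L2^j}\sum_{s=0}^t\bar D_s(t,j).
\]
This also holds when $s(t,j)<0$, as the left side is then zero. Summing over $t$ and $j$ and applying~\eqref{eq:info} for each $s$ gives a total of at most $4dT\ln(NT)/L\le T/8$.
\end{proof}

We now turn to the optimum. The next lemma holds for every fractional solution $x$, even one that puts no mass on the items $a_t$.

\begin{lemma}\label{lem:dual}
In every iteration, $\score(x^*)\ge1/2$.
\end{lemma}
\begin{proof}
We construct a coupling, which is used only in the analysis. Consider the binary tree of dyadic subintervals of $\{0,\dots,T-1\}$, where an interval of level $j$ has length $2^j$. Give each interval $I$ a cutoff $s_I$ and a distribution $\mu_I$:
\begin{itemize}
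\item If $I=\{\tau-2^j,\dots,\tau-1\}$ with $j\ge1$, then $s_I=\tau-(L+1)2^j$ and $\mu_I=\mu_{\tau,a_\tau}$.
\item If $I=\{t\}$, then $s_I=t$ and $\mu_I=\mu_{t,a_t}$.
\end{itemize}
The cutoffs increase from parent to child, and the cutoff of the root is negative. We generate, from the root down, a string $\sigma_I$ on the positions $0,\dots,s_I$. The root has the empty string. If $I$ has parent $I'$, draw $\omega$ from $\mu_I$ conditioned on having the prefix $\sigma_{I'}$, and let $\sigma_I=\omega_{\le s_I}$. If this prefix has probability zero, extend it by blanks instead. Call $t$ \emph{good} if $\sigma_{\{t\}}$ ends in $a_t$ and is not heavy. Let $G$ be the set of good times.

We claim that $|G|\le T/4$ in every outcome. Let $S$ be the union of the strings $\sigma_I$ over all intervals that meet $G$. Build $S$ from the root down, adding the new positions of each string in order. By submodularity, each position increases $f$ by at most its weight. Suppose $I$ has level $j<d$ and parent $I'$, and contains a good time $t$. The new positions of $\sigma_I$ lie in the suffix of $\sigma_{\{t\}}$ after position $s_{I'}$, whose length is at most $(L+1)2^{j+1}$. Since $\sigma_{\{t\}}$ is not heavy, their weight is at most $\theta(L+1)2^{j+1}$. There are $T/2^j$ intervals of level $j$, and so
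\begin{equation}\label{eq:pay}
f(S)\le2d(L+1)\theta T=M/8.
\end{equation}
The set $S$ contains $a_t$ for each $t\in G$. Lemma~\ref{lem:uniform} now gives $|G|M/(2T)\le M/8$, which proves the claim.

Next we bound the probability that a fixed time $t$ is not good. Let $I_j$ be the level-$j$ interval containing $t$, and let $\nu_t$ be the law of $\sigma_{\{t\}}$. For $j\ge1$, the interval $I_j$ has cutoff $s(t,j)$ and distribution $\mu_{t[j],a_{t[j]}}$. Let
\[
D^{(j)}=D_{s(t,j)}(t,a_t;t[j],a_{t[j]}),\qquad \Delta_t=\sum_{j=1}^d\min\{1,D^{(j)}\}.
\]
Suppose first that $D^{(j)}<1$ for all $j$. Split the string into blocks at the cutoffs, and apply the chain rule to $\KL(\mu_{t,a_t}\|\nu_t)$. Under $\nu_t$, the block that ends at $s_{I_j}$ has the same conditional law, given the earlier blocks, as under $\mu_{I_j}$. The term for $j=0$ is therefore zero. The term for $j\ge1$ is also a term in the chain rule expansion of $D^{(j)}$, so it is at most $D^{(j)}$. (Since $D^{(j)}$ is finite, the zero-probability case does not arise on the support of $\mu_{t,a_t}$.) Thus $\KL(\mu_{t,a_t}\|\nu_t)\le\Delta_t$, and the total variation distance between the two laws is at most $\sqrt{\Delta_t}$. If some $D^{(j)}\ge1$, this last bound is trivial.

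A string drawn from $\mu_{t,a_t}$ always ends in $a_t$. Therefore
\[
\Pr[t\notin G]\le b(t,a_t)+\sqrt{\Delta_t}\le b(t,a_t)+\Delta_t+\tfrac14 .
\]
Averaging over $t$ and using the claim, we obtain $\frac34\le\score(x^*)+\frac14$.
\end{proof}

By Lemma~\ref{lem:dual}, the hypothesis of Lemma~\ref{lem:outer} holds, so some iteration has $\score(x)>1/4$. In that iteration, Lemmas~\ref{lem:heavy} and~\ref{lem:info} give
\[
\frac14<\frac{2\E f(Q)}{\theta T}+\frac1{32}+\frac18+\frac1{32},
\qquad\text{and hence}\qquad
\E f(Q)>\frac{\theta T}{32}=\frac M{512d(L+1)}.
\]
As $f(Q)\le2M$, a full walk reaches half of this value with probability $\Omega(1/(dL))$. With high probability one of the sampled walks does. The approximation guarantee is $\Omega(1/(dL))=\Omega(1/(\log^2k\,\log N))$.

\medskip
{\bf Analysis of the number of iterations.}
The dimension is $m\le T(d+1)N^2$. Algorithm~\ref{alg:outer} therefore makes $O(d\log m)=O(\log k\,\log N)$ iterations, each with one round of polynomially many queries. This proves Theorem~\ref{thm:path} for monotone functions. Appendix~\ref{app:nonmon} treats non-monotone functions.

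\section{Monotone maximization with nested matroid constraints}

Consider a rooted tree with $N$ nodes. The \emph{height} of a node is $d$ minus its depth. Each internal node $u$ has a matroid on its children, with independent set polytope $P_u$; we may assume that there are no loops. A feasible solution is a subtree $A$ that contains the root and in which the children of each node form an independent set. Its value $f(A)$ is the value of the leaves of the original tree that belong to $A$. Let $M\le\OPT\le(1+\eps)M$.

\medskip
{\bf High level overview of the approach.}
From a fractional solution we compute a charge $\gamma(u)$ for every node. These charges give a linear upper bound on $f$ (Lemma~\ref{lem:upper}). At the fractional solution itself, the bound is within a factor $\rho_d$ of what rounding achieves (Lemmas~\ref{lem:avg} and~\ref{lem:round}). Algorithm~\ref{alg:outer} needs bounded coefficients, so we truncate each charge at a scale $\lambda$ and let the relaxation choose the scale. If a node of the optimum is truncated at its share of the optimal value, the upper bound remains valid (Lemma~\ref{lem:clip}).

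A fractional solution $x$ has $x_{\rm root}=1$ and $(x_c)_{c\text{ child of }u}\in x_uP_u$ for every internal node $u$. For a child $c$ of $u$, let $p_c=x_c/x_u$, or $p_c=0$ if $x_u=0$. We define random sets from the leaves up. For a leaf $u$, let $Q_u=\{u\}$. For an internal node $u$ and $s\in[0,1]$, draw an independent Poisson number with mean $sp_c$ for each child $c$, take that many independent copies of $Q_c$, and let $Q_u(s)$ be the union of all the copies. Set $Q_u=Q_u(1)$.

If $u$ is internal and has height $j$, let $s_u\in[0,1]$ be random with density $\alpha e^{\alpha s}/(e^\alpha-1)$, where $\alpha=\rho_{j-1}$. We define monotone submodular functions from the root down:
\[
f_{\rm root}=f,\qquad f_c(S)=\E f_u(S\mid Q_u(s_u))\quad\text{for each child $c$ of $u$}.
\]
The charge is $\gamma(u)=\E f_u(Q_u(s_u))$ for an internal node, and $\gamma(u)=f_u(\{u\})$ for a leaf. Note that $f_u(S)=\E f(S\mid Z)$, where $Z$ is the union of independent sets $Q_w(s_w)$ over the proper ancestors $w$ of $u$. These sets can be sampled in expected polynomial time without queries, and all values of $f$ involved are at most $N\cdot\OPT$. So one round of $\mathrm{poly}(N/\eps)$ queries estimates every charge to the accuracy required in Algorithm~\ref{alg:nested}, with high probability.

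Let $\Lambda=\{M2^{-i}:0\le i\le\lceil\log_2N\rceil\}$ and $C=(2d+3)M$. The polytope $\K$ consists of the vectors $z\ge0$, indexed by a node $u$ and a scale $\lambda\in\Lambda$, such that $\|z\|_1\le1$ and some fractional solution $x$ satisfies
\begin{equation}\label{eq:link}
\sum_{\lambda\in\Lambda}\frac{C}{\lambda}\,z_{u,\lambda}\le x_u\qquad\text{for all }u.
\end{equation}
We run Algorithm~\ref{alg:outer} with $a=M/C=1/(2d+3)$, computing $x$ together with $z$.

\begin{algorithm}[ht]
\caption{\textsc{Evaluate} for nested matroid constraints, at the fractional solution $x$.}\label{alg:nested}
\begin{algorithmic}[1]
\State For every node $u$, sample to get $\hat\gamma(u)$ with $\gamma(u)\le\hat\gamma(u)\le\gamma(u)+\eps M/N$
\State Evaluate $f$ on $O(d\log N/\eps)$ independent roundings of $x$ (Lemma~\ref{lem:round})
\State \Return $g$, where $g_{u,\lambda}=\min\{1,\hat\gamma(u)/\lambda\}$
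\end{algorithmic}
\end{algorithm}

\medskip
{\bf Analysis of the approximation guarantee.}

\begin{lemma}\label{lem:upper}
Every subtree $A$ containing the root satisfies $f(A)\le\sum_{u\in A}\gamma(u)$.
\end{lemma}
\begin{proof}
Let $A_u$ be the set of leaves of the original tree that lie in $A$ below $u$. For an internal node $u\in A$, monotonicity and submodularity give
\[
f_u(A_u)\le\E f_u(Q_u(s_u))+\sum_{c}\E f_u(A_c\mid Q_u(s_u))=\gamma(u)+\sum_cf_c(A_c),
\]
where $c$ ranges over the children of $u$ in $A$. For a leaf, $f_u(A_u)=\gamma(u)$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:avg}
We have $\sum_ux_u\gamma(u)\le\E f(Q_{\rm root})/\rho_d$.
\end{lemma}
\begin{proof}
Let $\Gamma(u)=\gamma(u)+\sum_cp_c\Gamma(c)$, summing over the children of $u$. The left side is $\Gamma({\rm root})$. We show by induction that $\Gamma(u)\le\E f_u(Q_u)/\rho_j$ when $u$ has height $j$. This is clear for leaves. For an internal node, let $\alpha=\rho_{j-1}$ and $\phi(s)=\E f_u(Q_u(s))$. As $s$ grows, copies of $Q_c$ arrive at rate $p_c$, so $\phi'(s)=\sum_cp_c\E f_u(Q_c\mid Q_u(s))$. Thus $\E\phi'(s_u)=\sum_cp_c\E f_c(Q_c)$. By the induction hypothesis and $\phi(0)=0$,
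\[
\Gamma(u)\le\E\Big[\phi(s_u)+\frac{\phi'(s_u)}\alpha\Big]
=\frac1{e^\alpha-1}\int_0^1\big(e^{\alpha s}\phi(s)\big)'\,ds
=\frac{\phi(1)}{1-e^{-\alpha}}=\frac{\E f_u(Q_u)}{\rho_j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
Without making queries, we can sample a feasible solution $A$ with $\E f(A)\ge\E f(Q_{\rm root})$.
\end{lemma}
\begin{proof}
We use swap rounding~\cite{CVZ10}. Given a point $p$ of a matroid polytope, and no access to the objective, it returns a random independent set $I$ with the following property. For every monotone submodular $\psi$, the value $\E\psi(I)$ is at least the expected value of a set that contains each element $c$ independently with probability $p_c$. We apply it to $(p_c)_c\in P_u$ at the root, and then independently at each selected node. Let $A_u$ be the set of leaves obtained when this process starts at $u$.

We show by induction that $\E h(A_u)\ge\E h(Q_u)$ for every monotone submodular $h$. The function $\psi(I)=\E h(\bigcup_{c\in I}A_c)$ is monotone and submodular, so selecting the children independently does not increase the expectation. By the induction hypothesis, neither does replacing $A_c$ by $Q_c$, one child at a time. Finally, fix a child $c$, and let $\chi(i)$ be the expected value with $i$ independent copies of $Q_c$. Submodularity gives $\chi(i)\le\chi(0)+i(\chi(1)-\chi(0))$. So replacing a Bernoulli number of copies by a Poisson number with the same mean does not increase the expectation either.
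\end{proof}

\begin{lemma}\label{lem:clip}
There is a point $y^*\in\K$ with $\langle g,y^*\rangle\ge a$ in every iteration.
\end{lemma}
\begin{proof}
Let $A^*$ be an optimal solution. Order the leaves of the original tree that lie in $A^*$, and give each a weight equal to $M/\OPT$ times its marginal value over the preceding ones. The total weight is $M$, and every subset of these leaves has value at least its weight. For $u\in A^*$, let $m_u$ be the total weight below $u$, and let $\lambda_u$ be the smallest scale in $\Lambda$ that is at least $m_u$. Then $\lambda_u\le2m_u+M/N$, so $\sum_{u\in A^*}\lambda_u\le2(d+1)M+M=C$. Setting $y^*_{u,\lambda_u}=\lambda_u/C$ for $u\in A^*$, and all other coordinates to zero, gives a point of $\K$. It satisfies
\[
C\langle g,y^*\rangle\ge\sum_{u\in A^*}\min\{m_u,\gamma(u)\}.
\]
Delete from $A^*$ every node with $\gamma(u)\ge m_u$, together with its descendants. The topmost deleted nodes contribute the total weight of the deleted leaves to the sum. Each remaining node contributes its charge. By Lemma~\ref{lem:upper}, these charges add up to at least the weight of the remaining leaves. So the sum is at least $M$.
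\end{proof}

By Lemmas~\ref{lem:outer} and~\ref{lem:clip}, some iteration has $C\langle g,z\rangle>(1-\eps)M$. In that iteration, \eqref{eq:link} and Lemma~\ref{lem:avg} give
\[
(1-\eps)M<\sum_ux_u\hat\gamma(u)\le\frac{\E f(Q_{\rm root})}{\rho_d}+\eps M.
\]
A rounding of $x$ thus has expected value at least $(1-2\eps)\rho_dM$. Its value is at most $\OPT$, so it reaches a $1-\eps$ fraction of its expectation with probability $\Omega(\eps\rho_d)=\Omega(\eps/d)$. With high probability the algorithm returns a solution of value at least $(1-4\eps)\rho_d\OPT$, and we rescale $\eps$.

\medskip
{\bf Analysis of the number of iterations.}
Here $m=O(N\log N)$ and $1/a=2d+3$, so Algorithm~\ref{alg:outer} uses $O(d\log N/\eps^2)$ rounds.

\medskip
{\bf Optimality of the guarantee.}
We compose a hard instance in the style of Nemhauser and Wolsey~\cite{NW78} with itself. A recursive composition of this kind appears in~\cite{HK03}. Fix $d$ and a small $\delta>0$. Let $k$ be large, and take the complete tree of depth $d$ and degree $q=\lceil2k\ln(1/\delta)/\delta\rceil$. The leaves have distinct labels, and every matroid is uniform of rank $k$. For each internal node $u$, choose independently a uniformly random set $B_u$ of $k$ children.

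Let $\psi(y)=e^{-y}$ for $y\le\delta$, and $\psi(y)=\max\{0,e^{-\delta}(1+\delta-y)\}$ for $y\ge\delta$. This function is convex and non-increasing, and $0\le\psi(y)\le e^{-y}$. For a leaf $u$, let $\varphi_u(S)$ indicate whether $u\in S$. For an internal node, let
\[
\varphi_u=\min\{1-\delta,\ 1-\psi(y_u)e^{-y'_u}\},\qquad
y_u=\frac1k\sum_{c\in B_u}\varphi_c,\qquad y'_u=\frac1k\sum_{c\notin B_u}\varphi_c,
\]
where $c$ ranges over the children of $u$. The function $1-\psi(y)e^{-y'}$ is non-decreasing, and both of its partial derivatives are non-increasing in both arguments. By induction, $f=\varphi_{\rm root}$ is monotone and submodular. Since $1-\psi(y)\ge y-\delta$ on $[0,1]$, selecting the sets $B_u$ gives $\OPT\ge1-d\delta$.

Define $\bar\varphi_u$ in the same way with $e^{-y}$ in place of $\psi(y)$. It does not depend on the sets $B_u$, and by induction $\bar\varphi_{\rm root}\le\rho_d$ on feasible solutions. Fix a set $S$, and let $\bar y_u,\bar y'_u$ be the two sums above with $\bar\varphi_c(S)$ in place of $\varphi_c$. Suppose that $\varphi_c(S)=\bar\varphi_c(S)$ for all children $c$ of $u$. If $\bar y_u+\bar y'_u\ge\ln(1/\delta)$, then $\varphi_u(S)$ and $\bar\varphi_u(S)$ both equal $1-\delta$. Otherwise they agree unless $\bar y_u>\delta$. In this second case $\E\bar y_u\le\delta/2$, so Hoeffding's inequality for sampling without replacement gives $\Pr[\bar y_u>\delta]\le e^{-\delta^2k/2}$.

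Hence $f(S)=\bar\varphi_{\rm root}(S)$ except with probability $Ne^{-\delta^2k/2}$, where $N=O(k^d)$. Take a union bound over the queries and the output of an algorithm that is run on $\bar\varphi_{\rm root}$. If it makes polynomially many queries, then with probability $1-o(1)$ it behaves identically on $f$ and obtains value at most $\rho_d$. Choosing $\delta$ small completes the proof of Theorem~\ref{thm:nested}.

\appendix

\section{Non-monotone maximization with a path constraint}\label{app:nonmon}

Let $f$ be non-negative and submodular, and let $h(S)$ be the expected value of $f$ on a uniformly random subset of $S$. The function $h$ is submodular. Feige, Mirrokni and Vondr\'ak~\cite{FMV11} showed that $h(S)\ge f(S')/4$ for every $S'\subseteq S$. If $f(\emptyset)\ge M/64$, we return $\emptyset$. Otherwise we run the algorithm of Section~\ref{sec:path} with
\[
w_r(\omega)=\max\{0,\ h(\omega_{\le r})-h(\omega_{<r})\},\qquad\theta=\frac M{128d(L+1)T}.
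\]
Let $W(\omega)$ be the total weight of a string. The labels at positions of positive weight form a feasible set on which $h$ is at least $W(\omega)$, so $W(\omega)\le\OPT$ for every sampled string.

In each sampled string we estimate every marginal of $h$ within $\theta/256$. This takes polynomially many queries to feasible sets, in the same round. We declare a string heavy if some suffix has estimated weight greater than $3\theta/4$ times its length. Every heavy string is declared heavy, and every declared string is heavy for the threshold $\theta/2$. So we obtain $b\le\hat b\le b'+1/32$, where $b'$ is defined like $b$ with the threshold $\theta/2$.

\medskip
{\bf Analysis of the approximation guarantee.}
Removing an element from an optimal set cannot increase its value. By submodularity, the numbers $m_i$ in Lemma~\ref{lem:uniform} are therefore non-negative. They sum to at least $63M/64$, so the construction produces at least $63T/32-k\ge T$ terms, and the lemma still holds. Lemmas~\ref{lem:visit} and~\ref{lem:info} do not involve $f$.

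In Lemma~\ref{lem:dual}, each position increases $h$ by at most its weight, and it does not change $h$ if its label is already present. So~\eqref{eq:pay} becomes $h(S)\le f(\emptyset)+2d(L+1)\theta T\le M/32$. This gives $f(\{a_t:t\in G\})\le4h(S)\le M/8$, and the rest of that proof is unchanged.

The proof of Lemma~\ref{lem:heavy} bounds the average of $b'$ by $4\E W(Q)/(\theta T)$. Hence some iteration has $\E W(Q)>\theta T/64$, and with high probability some sampled full walk has weight at least $\theta T/128$. For each sampled full walk, let $P$ be the set of labels whose first occurrence has a positive estimated marginal. By submodularity, $h(P)$ is at least the sum of their true marginals, which is at least $W(Q)-\theta T/256$. Thus one of these sets has $h(P)\ge\theta T/256$. In one more round we evaluate $f$ on $O(dL\log N)$ random subsets of each set $P$. With high probability one of them has value at least $\theta T/512=\Omega(M/(dL))$. This completes the proof of Theorem~\ref{thm:path}.

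\section{Proofs of Corollaries~\ref{cor:orient} and~\ref{cor:quasi}}

\begin{proof}[Proof of Corollary~\ref{cor:orient}]
We discretize the excess of a walk over a shortest path, a quantity that is standard in orienteering~\cite{BBCM04}. Let $\ell$ be the shortest path distance and $B$ the budget. Let $\sigma(v)=B-\ell(s,v)-\ell(v,t)$, and discard the vertices with $\sigma(v)<0$. Suppose that the optimum collects the distinct vertices $v_1,\dots,v_p$ in this order, and put $v_0=s$ and $v_{p+1}=t$. Define
\[
e_i=\sum_{j<i}\ell(v_j,v_{j+1})-\ell(s,v_i),\qquad e'_i=\sum_{j\ge i}\ell(v_j,v_{j+1})-\ell(v_i,t).
\]
Then $e_1=0$ and $e_i+e'_i\le\sigma(v_i)$. Let $i\le p$ be the largest index with $e_i\le\sigma(v_i)/2$. If $i<p$, then $e'_{i+1}\le\sigma(v_{i+1})/2$. One of the sets $\{v_1,\dots,v_i\}$ and $\{v_{i+1},\dots,v_p\}$ has value at least $\OPT/2$. The two cases are symmetric under reversing the graph, and we try both, so assume that it is the first. We also try all choices of $v=v_i$ in parallel.

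Let $c(u,u')=\ell(s,u)+\ell(u,u')-\ell(s,u')$. This is non-negative and obeys the triangle inequality. Let $\eta=\sigma(v)/(2n)$. The items are the pairs $(u,q)$ with $q\in\{0,\dots,2n\}$ and $q\eta+c(u,v)\le\sigma(v)$, and the label of $(u,q)$ is $u$. Put $(u,q)\preceq(u',q')$ if $c(u,u')\le(q'-q)\eta$. This is a preorder on $O(n^2)$ items. For a chain with labels $u_1,\dots,u_r$, the walk through $s,u_1,\dots,u_r,v,t$ has length
\[
\ell(s,v)+\sum_{j<r}c(u_j,u_{j+1})+c(u_r,v)+\ell(v,t)\le B.
\]
Conversely, let $q_1=0$ and $q_{j+1}=q_j+\lceil c(v_j,v_{j+1})/\eta\rceil$, or let all $q_j=0$ if $\eta=0$. For $j\le i$ we have $q_j\eta+c(v_j,v)\le e_i+n\eta\le\sigma(v)$. So the pairs $(v_j,q_j)$ with $j\le i$ are items and they form a chain. We conclude by Theorem~\ref{thm:path}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Add an artificial minimum $\bot$ and maximum $\top$ to the preorder. We build a tree with root $(\bot,\top,\lceil\log_2(k+1)\rceil)$. A node $(u,v,j)$ has a rank one matroid on its children, with one child for each item $w$ such that $u\preceq w\preceq v$. That child has a free matroid on a leaf for $w$ and, if $j>1$, on new nodes $(u,w,j-1)$ and $(w,v,j-1)$. Every solution is a chain. Every chain with at most $k$ items is a solution, obtained by choosing midpoints. The tree has depth $O(\log k)$ and size $N^{O(\log k)}$, and we apply Theorem~\ref{thm:nested}.

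For arborescences we use the recursion in~\cite[Section~2.1]{GN18}. A subproblem there consists of a root, a set of $O(\log k)$ vertices that must be reached, and a budget. It is split in two by guessing a separator vertex and dividing the required vertices and the budget. At the bottom, a subproblem selects at most one edge. The available guesses do not depend on $f$. Every valid set of guesses yields a subgraph of cost at most $B$ that is reachable from the root, and every feasible arborescence with $k$ vertices arises at depth $O(\log k)$. Remove the infeasible subproblems and the guesses that lead to them. Representing guesses by rank one matroids and splits by free matroids gives a tree of depth $O(\log k)$ and size $(nB)^{O(\log k)}$, to which Theorem~\ref{thm:nested} applies.
\end{proof}

\end{document}
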